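\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fat}{\mathcal{F}at^{b}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\nat}{\mathrm{nat}}

\begin{document}

\title[The fat graph model for bordered mapping class groups]
{A short proof of the fat graph model for the mapping class groups
of a surface with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Godin's theorem that bordered fat graphs form a
classifying space for the bordered mapping class groups, and that their
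graph complex computes the integral homology of these groups. We contract
the universal cover directly, by repeatedly trading one side of a triangle
for the other two. The proof uses neither Teichm\"uller space nor the
contractibility of the arc complex.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,n}$ be a compact connected oriented surface of genus $g$ whose
boundary consists of $n\geq1$ numbered circles. Its \emph{bordered mapping
class group} is
\[\M(S;\p)=\pi_0\,\mathrm{Diff}(S;\p S),\]
where diffeomorphisms and isotopies restrict to the identity on $\p S$.
Godin \cite{Godin} described a finite classifying space for this group in
terms of graphs, and used it to calculate integral homology in low genus.
Our purpose is to prove her description by an argument which is short and
elementary from beginning to end.

\subsection{Fat graphs and arc systems.}

The relation between fat graphs and moduli spaces goes back to the work of
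Strebel \cite{Strebel}, Harer \cite{Harer}, Penner \cite{Penner} and
Bowditch and Epstein \cite{BE}. Igusa \cite{Igusa} formulated it in terms
of a category of graphs. Godin attached a leaf to each boundary cycle,
which removes all automorphisms and makes the model integral.

A fat graph drawn on $S$ is dual to a system of arcs which cuts $S$ into
polygons. The substance of the theorem is that the poset $P$ of these
\emph{filling} systems is contractible. Godin takes this from Harer, who
compares $P$ with Teichm\"uller space. Egas Santander \cite{Egas} later
gave a topological proof of Godin's theorem. It starts from the
contractibility of the complex of all arc systems, which Hatcher
\cite{Hatcher} proved by a continuous surgery flow, and then passes to
the filling systems. See \cite{Giansiracusa} for a related use of the arc
complex, and \cite{Costello} for an approach through degenerating Riemann
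surfaces.

\subsection{Results.}

Let $\Fat$ be the category of bordered fat graphs. In
section~\ref{sec:model} we prove that
\[|\Fat|\simeq\coprod_{\substack{g\geq0,\ n\geq1\\(g,n)\neq(0,1)}}
B\M(S_{g,n};\p).\]
In section~\ref{sec:CW} we show that $|\Fat|$ is a CW complex with one
cell for each graph, and that its cellular chain complex is the bordered
graph complex $\GC_*$, with Godin's signs. Hence
\[H_*(\GC_*)\cong\bigoplus_{(g,n)\neq(0,1)}H_*(\M(S_{g,n};\p);\Z),\]
and likewise in cohomology. These are the three general statements on
which the calculations of \cite{Godin} rest.

The simplification is in proposition~\ref{prop:contractible}, where we
contract $P$ without leaving it. Given finitely many filling systems, we
find an arc $b$ and a triangle on $b$ which fits into every one of the
systems that contains $b$. We add the other two sides of the triangle and
then erase $b$. This is a homotopy of the form
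\[\sigma\ \subset\ u(\sigma)\ \supset\ f(\sigma),\]
and it lowers the number of crossings with a fixed triangulation. There
is no flow to construct, no larger complex to compare with $P$, and no
induction on the surface. The annulus needs no separate treatment. From
surface topology we use only the classification of surfaces, the
Alexander trick, the straightening of arcs to geodesics, and the equality
of the smooth and topological mapping class groups.

\subsection{Remark on the sources of the argument.}

The contractibility of $P$ is Harer's theorem, and the surgery on an arc
is the one used by Hatcher \cite{Hatcher} and, in his combing of
triangulations, by Mosher \cite{Mosher}. Performing it at the outermost
crossing of a finite set of arcs is also known
\cite[\S3.1]{HOP}; compare \cite[Lemma~2.9]{HV}. The closest earlier work
is that of Hensel, Osajda and Przytycki \cite{HOP}. For punctured
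surfaces they prove a stronger, equivariant, contractibility theorem for
filling systems, using surgery and their theory of dismantling
projections. Our contribution is to write the surgery as a pair of
order-preserving maps into $P$, which reduces the contraction to one
induction. The duality between graphs and arcs is used as in
\cite{Godin}, and the orientation conventions come from
\cite{Godin,ConVog}.

\section{Bordered fat graphs as a model for the mapping class group.}
\label{sec:model}

\subsection{The category and its dual polygons.}

A \emph{fat graph} is a finite connected graph with a cyclic order on the
half-edges at each vertex. We write $s(A)$ for the vertex of a half-edge
$A$, and $\bar A$ for the other half of its edge. The \emph{boundary
cycles} are the cycles of the permutation which sends $A$ to the
successor of $\bar A$.

\begin{definition}
A fat graph is \textbf{bordered} if its boundary cycles are numbered,
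each of them passes through exactly one leaf, and all other vertices have
valence at least three. These other vertices, and the edges between them,
are called \textbf{inner}. The graph has \textbf{type} $(g,n)$ if it has
$n$ boundary cycles and Euler characteristic $2-2g-n$.
\end{definition}

An automorphism of a bordered fat graph fixes the half-edge at the first
leaf, and commutes with taking successors and other halves. By
connectedness it is the identity. Isomorphic graphs can therefore be
identified unambiguously.

The objects of $\Fat$ are the isomorphism classes of bordered fat graphs.
The morphisms out of $\G$ are the collapses $\G\to\G/F$, one for each
forest $F$ of inner edges. This is the category of \cite[\S2.2]{Godin},
whose morphisms collapse trees and preserve the numbered leaves. (A tree
containing one leaf and some inner vertex does not collapse to a leaf.)
Collapses preserve the type, so $\Fat$ is the disjoint union of
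subcategories $\Fat_{g,n}$. There is no graph of type $(0,1)$, since it
would be a tree with only one leaf.

\begin{theorem}\label{thm:model}
For $g\geq0$, $n\geq1$ and $(g,n)\neq(0,1)$, there is a homotopy
equivalence
\[|\Fat_{g,n}|\simeq B\M(S_{g,n};\p).\]
\end{theorem}

From now on we fix such an $S=S_{g,n}$ and put $\M=\M(S;\p)$. We represent
mapping classes by homeomorphisms \cite[\S1.4]{FM}. Choose a set $\Delta$
consisting of one point on each boundary circle. A \emph{decomposition}
of $S$ is a cell structure with vertex set $\Delta$ whose faces are
polygons with at least three sides. Its dual graph has an inner vertex
for each polygon, an inner edge for each interior edge, and a leaf for
each boundary circle. The orientation of $S$ gives the cyclic orders.
Turning around the $i$th point of $\Delta$, we cross a row of corners
which starts and ends at the $i$th boundary circle. This row is the $i$th
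boundary cycle, so the dual is a bordered fat graph of type $(g,n)$.

Every graph $\G$ of type $(g,n)$ arises in this way. Take an oriented
polygon for each inner vertex, with sides indexed by its half-edges in
their cyclic order, and glue the sides $A$ and $\bar A$ of each inner
edge. The corners along the $i$th boundary cycle become a single point,
which closes up the $i$th unglued side into a circle. The result is an
oriented surface with $n$ numbered boundary circles and the Euler
characteristic of $\G$, so it is homeomorphic to $S$.

\subsection{Filling systems and the action of the mapping class group.}

Cutting $S$ along $2g+n-1$ arcs with ends in $\Delta$ gives a polygon
with $4g+3n-2\geq4$ sides. Adding diagonals, we obtain a decomposition
$T$ into triangles, which we fix. Make each triangle an ideal hyperbolic
triangle. This gives $S\setminus\Delta$ a complete hyperbolic metric with
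geodesic boundary, whose universal cover is a convex subset of the
hyperbolic plane.

\begin{definition}
An \textbf{arc} is a simple geodesic in the interior of $S$ with both
ends at $\Delta$. A \textbf{filling system} is a finite set of disjoint
arcs which cuts $S\setminus\Delta$ into ideal polygons. The filling
systems, ordered by inclusion, form a poset $P$. The dual graph of
$\sigma\in P$ is denoted by $\G_\sigma$.
\end{definition}

We regard $T$ as an element of $P$. Two distinct arcs meet transversally
and in finitely many points, since they are disjoint near $\Delta$. The
following is the classical straightening of a family of disjoint,
essential and pairwise non-homotopic arcs; see \cite{Epstein} and
\cite[\S1.2 and \S2.3]{FM}.

\begin{fact}\label{fact:straight}
Each decomposition of $S$ is isotopic, relative to $\p S$, to a unique
filling system. This system is obtained by replacing each interior edge
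by the geodesic homotopic to it with fixed ends.
\end{fact}

The interior edges of a decomposition do form such a family, because they
are distinct interior geodesics for the metric in which its own faces are
ideal polygons. The group $\M$ acts on the poset $P$ by applying a
homeomorphism and then straightening.

\begin{lemma}\label{lem:cover}
The group $\M$ acts freely on the nerve of $P^{\mathrm{op}}$, and the
quotient is the nerve of $\Fat_{g,n}$.
\end{lemma}

\begin{proof}
Let $F\subset\tau\in P$. Erasing the arcs of $F$ glues the polygons of
$\tau$ along the dual edges. The resulting pieces are polygons exactly
when these edges form a forest, and then
$\G_{\tau\setminus F}=\G_\tau/F$. Hence $\sigma\mapsto\G_\sigma$ is an
$\M$-invariant functor $P^{\mathrm{op}}\to\Fat_{g,n}$, and each morphism
out of $\G_\tau$ comes from exactly one $\sigma\subset\tau$. A chain of
morphisms thus has a unique lift once its first object is lifted. It
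remains to see that the systems over a given graph form one free orbit.

Each graph is dual to a decomposition, and so to a filling system by
fact~\ref{fact:straight}. If $\G_\sigma\cong\G_\tau$, then matching first
the edges and then the polygons gives a homeomorphism which is the
identity on $\p S$ and takes $\sigma$ to $\tau$. Finally, a mapping class
fixing $\sigma\in P$ has a representative which maps $\sigma$ onto
itself. This representative induces an automorphism of $\G_\sigma$, which
is trivial, so it preserves each polygon and each oriented side. We
isotope it to the identity on the arcs, and then on the polygons by the
Alexander trick.
\end{proof}

\subsection{Contracting the poset of filling systems.}

\begin{proposition}\label{prop:contractible}
The space $|P|$ is contractible.
\end{proposition}

\begin{proof}
Recall that two order-preserving maps $f,h$ with
$f(\sigma)\subset h(\sigma)$ for all $\sigma$ have homotopic
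realizations. For a geodesic $a$, let $c(a)$ be the number of points
where $a$ crosses $T$. For a finite subposet $K\subset P$, let $X(K)$ be
the set of arcs which occur in members of $K$, and put
\[c(K)=\sum_{a\in X(K)}c(a).\]
We show by induction on $c(K)$ that the inclusion $|K|\to|P|$ is
null-homotopic. Since every sphere in $|P|$ lies in some $|K|$, the
proposition then follows from Whitehead's theorem.

Suppose that $c(K)=0$. A triangle has no diagonals, so $\sigma\subset T$
for all $\sigma\in K$. The inclusion is homotopic to the constant map at
$T$.

Suppose that $c(K)>0$. Choose an arc of $T$ which is crossed by some arc
of $X(K)$. Follow it from one of its ends $x$ to the first such crossing
$p$, and call this segment $\ell$. Let $b\in X(K)$ be an arc which
crosses at $p$. Following $\ell$ by either half of $b$ gives two paths,
and we let $b'$ and $b''$ be the geodesics homotopic to them. Let $B$ be
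the set $\{b',b''\}$ with any boundary circles removed.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \t in {0,5,10}{
 \draw[xshift=\t cm] (0,-1.2)--(1.7,-0.3)--(1.1,1.1)--(0,2)
   --(-1.1,1.1)--(-1.7,-0.3)--cycle;}
\draw[thick] (-1.1,1.1)--(1.1,1.1);
\draw[dashed] (0,-1.2)--(0.25,1.1);
\fill (0.25,1.1) circle (1.5pt);
\node at (0.25,1.38) {$p$};
\node at (-0.5,0.8) {$b$};
\node at (0.4,0) {$\ell$};
\node at (0,-1.45) {$x$};
\node at (0,-2.1) {$\sigma$};
\node at (2.5,0.2) {$\subset$};
\begin{scope}[xshift=5cm]
\draw[thick,fill=black!10] (-1.1,1.1)--(1.1,1.1)--(0,-1.2)--cycle;
\node at (0,1.38) {$b$};
\node at (0,0.3) {$\Theta$};
\node at (-0.9,-0.1) {$b'$};
\node at (0.95,-0.1) {$b''$};
\node at (0,-2.1) {$u(\sigma)$};
\end{scope}
\node at (7.5,0.2) {$\supset$};
\begin{scope}[xshift=10cm]
\draw[thick] (-1.1,1.1)--(0,-1.2)--(1.1,1.1);
\node at (-0.9,-0.1) {$b'$};
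\node at (0.95,-0.1) {$b''$};
\node at (0,-2.1) {$f(\sigma)$};
\end{scope}
\end{tikzpicture}
\caption{Trading $b$ for $b'$ and $b''$, drawn in the universal cover}
\label{fig:trade}
\end{figure}

Consider any $\sigma\in K$ which contains $b$. The segment $\ell$ meets
$\sigma$ only at $p$. So it lies in one polygon of $\sigma$, where it
runs from a corner to a point inside a side $b$. This corner is not an
end of that side, because $\ell$ is a geodesic transverse to the side.
The corner and the side therefore span an ideal triangle $\Theta$, as in
figure~\ref{fig:trade}. Its other two sides are $b'$ and $b''$, and each
is a side or a diagonal of the polygon. Hence $\sigma\cup B$ is a filling
system, with $\Theta$ as one of its polygons.

A segment of $T$ which enters $\Theta$ by crossing $b'$ can neither meet
$\ell$ nor run into an end of $b'$. It must leave through the half of $b$
adjacent to $b'$. The same holds for $b''$. These segments are disjoint
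and none passes through $p$, so
\begin{equation}\label{eq:count}
c(b')+c(b'')<c(b).
\end{equation}
In particular $b$ occurs only once among the sides of $\Theta$, and the
polygon across $b$ is different from $\Theta$. Erasing $b$ merges two
polygons into one, so $(\sigma\cup B)\setminus\{b\}$ is also a filling
system.

We may thus define maps $u,f:K\to P$ by
\[u(\sigma)=\begin{cases}\sigma\cup B& b\in\sigma\\
\sigma& b\notin\sigma\end{cases}
\qquad\qquad f(\sigma)=u(\sigma)\setminus\{b\}.\]
They preserve inclusions, since $B$ does not depend on $\sigma$. As
$\sigma\subset u(\sigma)\supset f(\sigma)$, the inclusion of $|K|$ is
homotopic to $|f|$, which factors through $|f(K)|$. Now
$X(f(K))\subset(X(K)\setminus\{b\})\cup B$, so $c(f(K))<c(K)$ by
\eqref{eq:count}. By induction, $|f(K)|\to|P|$ is null-homotopic.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:model}]
By lemma~\ref{lem:cover}, the map $|P|\to|\Fat_{g,n}|$ is a regular
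covering with group $\M$. Its total space is contractible by
proposition~\ref{prop:contractible}.
\end{proof}

\section{The cells of the model and their chain complex.}\label{sec:CW}

\subsection{One cell for each graph.}

The \emph{dimension} of a bordered fat graph is the sum of
$\mathrm{val}(v)-3$ over its inner vertices $v$.

\begin{theorem}\label{thm:CW}
The space $|\Fat|$ has a CW structure with one $k$-cell for each
isomorphism class of graphs of dimension $k$. Its $k$-skeleton is the
realization of the full subcategory of graphs of dimension at most $k$.
\end{theorem}

Let $D_m$ be the simplicial complex whose simplices are the sets of
non-crossing diagonals of an $m$-gon. The next lemma is the familiar
description of the associahedron \cite{Stasheff,Lee}. For completeness we
recall its proof by the secondary fan \cite[Chapter~7]{GKZ}.

\begin{lemma}\label{lem:sphere}
$D_m$ is homeomorphic to $S^{m-4}$, where $S^{-1}=\emptyset$.
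\end{lemma}

\begin{proof}
Take the $m$-gon to be regular and Euclidean. Consider the concave
functions on it which are affine on the pieces cut out by some
non-crossing diagonals. Any $m$ values at the corners extend to exactly
one such function, given by their upper convex hull. For a diagonal $d$,
let $\varphi_d$ be minus the distance to the line through $d$. Up to
affine functions, our functions are precisely the sums
$\sum t_d\varphi_d$ over non-crossing diagonals with all $t_d>0$. The sum
is unique, as the $d$ are the creases and $t_d$ measures the bending
along $d$. So the cones on the simplices of $D_m$ form a complete
simplicial fan in $\R^m/\{\text{affine functions}\}\cong\R^{m-3}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:CW}]
Let $\G_\sigma$ have dimension $k$, and put $C_\sigma=|P_{\geq\sigma}|$.
The systems containing $\sigma$ are obtained by adding non-crossing
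diagonals to its polygons. Hence $|P_{>\sigma}|$ is the barycentric
subdivision of the join of the complexes $D_{\mathrm{val}(v)}$. By
lemma~\ref{lem:sphere} it is a $(k-1)$-sphere, and the cone $C_\sigma$
on it is a $k$-ball. The boundary of this ball is the union of the
lower-dimensional balls $C_\tau$ with $\tau\supsetneq\sigma$. Its
interior consists of the open simplices whose least vertex is $\sigma$.
The $C_\sigma$ are therefore the cells of a regular CW structure on
$|P|$. By lemma~\ref{lem:cover}, $\M$ permutes them freely with one orbit
for each graph, and we pass to the quotient.
\end{proof}

\subsection{Orientations and the graph complex.}

Let $\G$ have vertex set $V$ and half-edge set $H$. An \emph{orientation}
of $\G$ is a generator of $\det(\Z V)\otimes\det(\Z H)$. If
$e=\{A,\bar A\}$ is an inner edge which is not a loop, and $v$ is its
image in $\G/e$, then
\[\Phi_e:\ \big(s(A)\wedge s(\bar A)\wedge w\big)\otimes
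\big(A\wedge\bar A\wedge h\big)\longmapsto(v\wedge w)\otimes h\]
carries orientations of $\G$ to orientations of $\G/e$.

The group $\GC_k=\GC^k$ is generated by the isomorphism classes $[\G,o]$
of oriented graphs of dimension $k$, subject to $[\G,-o]=-[\G,o]$. Set
\[\p[\G,o]=\sum_{[\G',e]}[\G',\Phi_e^{-1}o],\qquad\qquad
\delta[\G,o]=\sum_e[\G/e,\Phi_eo].\]
The first sum is over the isomorphism classes of pairs with
$\G'/e\cong\G$, and the second is over the inner edges of $\G$ which are
not loops. Both maps preserve the type, and we write $\GC(g,n)$ for the
summand of type $(g,n)$.

\begin{theorem}\label{thm:complex}
$(\GC_*(g,n),\p)$ and $(\GC^*(g,n),\delta)$ are the cellular chain and
cochain complexes of $|\Fat_{g,n}|$. Consequently, for
$(g,n)\neq(0,1)$,
\begin{align*}
H_*(\GC_*(g,n))&\cong H_*(\M(S_{g,n};\p);\Z),\\
H^*(\GC^*(g,n))&\cong H^*(\M(S_{g,n};\p);\Z).
\end{align*}
\end{theorem}

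A graph of dimension zero has a natural orientation $o_{\nat}$. List all
its vertices in some order, and then list the half-edges vertex by vertex
in that order, respecting the cyclic orders. All valences are odd, so the
choices do not matter.

\begin{lemma}\label{lem:signs}\leavevmode
\begin{enumerate}
\item If two inner edges $e,e'$ form a forest, then
$\Phi_{e'}\Phi_e=-\Phi_e\Phi_{e'}$.
\item The natural orientations of the two expansions of a graph of
dimension one induce opposite orientations on it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $z_A=s(A)-s(\bar A)$. Then $\Phi_e$ sends
$(z_A\wedge w)\otimes(A\wedge\bar A\wedge h)$ to $w\otimes h$, where $w$
is read in the collapsed graph. Let $e'=\{A',\bar A'\}$. Since $e,e'$
form a forest, any orientation can be written as
\[(z_A\wedge z_{A'}\wedge w)\otimes
(A\wedge\bar A\wedge A'\wedge\bar A'\wedge h).\]
Exchanging the roles of $e$ and $e'$ changes the sign of the first factor
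only.

(2) Let $A_1,A_2,A_3,A_4$ be the half-edges at the four-valent vertex
$v$, in cyclic order. One expansion has vertices $(A,A_1,A_2)$ and
$(\bar A,A_3,A_4)$. Its natural orientation induces
$(v\wedge w)\otimes(A_1\wedge A_2\wedge A_3\wedge A_4\wedge h)$, where
$w$ and $h$ come from the remaining vertices. The other expansion gives
the same expression with $A_2\wedge A_3\wedge A_4\wedge A_1$, and a
four-cycle is odd.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:complex}]
Let $\widetilde\GC_*$ be generated by the pairs $[\sigma,o]$, where
$\sigma\in P$ and $o$ orients $\G_\sigma$, subject to
$[\sigma,-o]=-[\sigma,o]$. Define
\[\p[\sigma,o]=\sum_a\,[\sigma\cup\{a\},\Phi_a^{-1}o],\]
where $a$ runs over the diagonals of the polygons of $\sigma$ and
$\Phi_a$ collapses the edge dual to $a$. In dimension zero, define
$\varepsilon[\sigma,o_{\nat}]=1$. The two parts of lemma~\ref{lem:signs}
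say that $\p\p=0$ and $\varepsilon\p=0$.

We identify $\widetilde\GC_*$ with the augmented cellular chain complex
of $|P|$, one dimension at a time. In dimension zero,
$[\sigma,o_{\nat}]$ is the point $C_\sigma$. Suppose the identification
has been made below dimension $k$, and let $[\sigma,o]$ have dimension
$k$. Then $\p[\sigma,o]$ is a reduced $(k-1)$-cycle on the sphere
$\p C_\sigma$, in which each top cell has coefficient $\pm1$. It
therefore generates $\widetilde H_{k-1}(\p C_\sigma)$, and is the
boundary of exactly one orientation of $C_\sigma$. We identify
$[\sigma,o]$ with this oriented cell.

No choices were made, so the identification is $\M$-equivariant. The
cellular chain complex of $|\Fat_{g,n}|$ is thus $\widetilde\GC_*/\M$.
By lemma~\ref{lem:cover}, the diagonals $a$ correspond bijectively to the
morphisms into $\G_\sigma$ which collapse one edge, that is, to the
classes $[\G',e]$. Hence $\widetilde\GC_*/\M=\GC_*(g,n)$. The maps $\p$
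and $\delta$ count the same morphisms with the same signs, so $\delta$ is
the transpose of $\p$. The last assertion follows from
theorem~\ref{thm:model}.
\end{proof}

\end{document}
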